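\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{qu}{Question}

\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\Syn}{Syn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sites}{\mathcal{S}}
\newcommand{\cinit}{c_{\mathrm{init}}}
\newcommand{\cfin}{c_{\mathrm{fin}}}
\newcommand{\run}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title{On Groups and Petri Net Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rino Nesin and Thomas proved that the groups whose word problem is accepted by a Petri net without silent transitions are the virtually abelian ones.
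We show that the same holds for arbitrary Petri nets, for the co-word problem, and for Boolean combinations of Petri net languages.
More generally, every finitely generated subgroup of the syntactic monoid of such a combination is virtually abelian.
We also determine the exact number of counters needed for the word problem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{vector addition system with states} (VASS) is a non-deterministic finite automaton that controls finitely many counters with values in \(\N\).
Its transitions increase and decrease the counters, but cannot test them for zero.
A transition may be \emph{silent}, that is, read no letter.
A word is accepted if it can be read on the way from a prescribed initial configuration to a prescribed final one.
(Section~\ref{sec-vass} has the details.)
These machines are also known as \emph{partially blind counter automata}~\cite{Greibach}.
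They accept the same languages as labelled Petri nets with silent transitions and a final marking, and we call these the \emph{Petri net languages}.

The \emph{word problem} of a finitely generated group consists of the words in the generators that evaluate to the identity, and the \emph{co-word problem} is its complement.
The word problem is regular exactly for the finite groups~\cite{Anisimov}, one-counter exactly for the virtually cyclic groups~\cite{Herbst}, and context-free exactly for the virtually free groups~\cite{MS,Dunwoody}.
It is a finite intersection of one-counter languages exactly for the virtually abelian groups~\cite{HOT}.
Passing to the complement can change the answer drastically.
The groups with context-free co-word problem include the lamplighter group~\cite{HRRT} and Thompson's group \(V\)~\cite{LehnertSchweitzer}.

We consider both classification problems for Petri nets.

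\begin{qu}\label{qu-main}
For which finitely generated groups is the word problem a Petri net language? For which is the co-word problem a Petri net language?
\end{qu}

\noindent The first half has been answered for two restricted models.
In a \emph{blind} counter automaton, the counters range over \(\Z\) instead of \(\N\).

\begin{thm}[Elder, Kambites, and Ostheimer~\cite{EKO}, 2008]\label{thm-EKO}
A finitely generated group has its word problem accepted by an automaton with \(d\) blind counters if and only if it is virtually \(\Z^r\) for some \(r \leq d\).
\end{thm}

\begin{thm}[Rino Nesin and Thomas~\cite{RT}, 2015]\label{thm-RT}
A finitely generated group has its word problem accepted by a Petri net without silent transitions if and only if it is virtually abelian.
\end{thm}

\noindent The original proof of Theorem~\ref{thm-EKO} bounds the growth of the group and applies Gromov's theorem.
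Yuyama~\cite{Yuyama} later gave a combinatorial proof.

As far as we know, both halves of Question~\ref{qu-main} have remained open for general nets.
With silent transitions, the length of the input gives no immediate bound on the counters.
For the co-word problem there is a more basic obstacle.
If an automaton accepts the word problem, then two words leading to the same configuration of an accepting run represent the same group element.
An automaton for the co-word problem need have no such property, even if its counters are blind.

We settle Question~\ref{qu-main} through the following result.

\begin{thm}\label{thm-main}
Let \(L\) be a Boolean combination of finitely many Petri net languages.
Then every finitely generated subgroup of the syntactic monoid of \(L\) is virtually abelian.
\end{thm}

\begin{cor}\label{cor-main}
For a finitely generated group \(G\), the following are equivalent:
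\begin{enumerate}
\item \(G\) is virtually abelian;
\item the word problem of \(G\) is a Petri net language;
\item the complement of the word problem of \(G\) is a Petri net language;
\item the word problem of \(G\) is a Boolean combination of Petri net languages.
\end{enumerate}
More generally, let \(K \leq G\) be a subgroup with normal core \(K_0\).
The equivalence persists if \(G\) is replaced by \(G/K_0\) in \textup{(1)}, and the word problem is replaced by the set of all words representing elements of \(K\) in \textup{(2)--(4)}.
\end{cor}

\noindent The corollary is derived in Section~\ref{sec-abelian}.
The proof of Theorem~\ref{thm-main} also shows that non-negativity costs exactly one counter more than in Theorem~\ref{thm-EKO}.

\begin{thm}\label{thm-rank}
Let \(G\) be virtually \(\Z^r\) with \(r \geq 1\).
The word problem of \(G\) is accepted by a VASS with \(d\) counters if and only if \(d \geq r+1\).
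\end{thm}

The absence of zero tests is essential in Theorem~\ref{thm-main}.
With one testable counter, an automaton can guess a lamp of \((\Z/2\Z) \wr \Z\), track the position of the lamplighter relative to it, and check that it is switched an odd number of times.
It can alternatively check that the lamplighter ends away from the origin, and so it accepts the co-word problem of this group.

We use the embedding of runs due to Jan\v{c}ar~\cite{Jancar} and Leroux~\cite{Leroux}, together with its amalgamation property~\cite{LerouxSchmitz,ASSZ}.
Applying Higman's lemma and the merging of pumpable loops to a word problem, and mapping the effects of such loops to their values in the group, are techniques of~\cite{Yuyama}.
Our proof has three further ingredients.
We pump only in ways that have a controlled effect on the group element being read.
We use better-quasi-orders to obtain one finite index subgroup that serves all contexts at once.
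Finally, a partition regular notion of largeness takes care of complements.

We do not know whether finite generation is needed.

\begin{qu}
Is every subgroup of the syntactic monoid of a Petri net language virtually abelian?
\end{qu}

\section{Preliminaries}

\subsection{Words and well-quasi-orders}

We write \(X^*\) for the set of finite sequences over \(X\), and \(\varepsilon\) for the empty sequence.
Finite sets are ordered by equality, \(\N\) has its usual order, and products are ordered componentwise.
If \(X\) is ordered, then \(x_1 \dotsm x_m \leq y_1 \dotsm y_n\) in \(X^*\) means that there are \(j_1 < \dots < j_m\) with \(x_i \leq y_{j_i}\) for all \(i\).

\begin{prop}\label{prop-wqo}
Let \(X\) be built from finite sets and \(\N\) by finitely many applications of products and of the operation \(Y \mapsto Y^*\).
\begin{enumerate}
\item Every infinite sequence in \(X\) has an infinite non-decreasing subsequence.
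\item Every family \(\mathcal{D}\) of downward closed subsets of \(X\) has a finite subfamily \(\mathcal{D}_0\) such that each member of \(\mathcal{D}\) contains a member of \(\mathcal{D}_0\). \qed
\end{enumerate}
\end{prop}

\noindent Part (1) combines the lemmas of Dickson and Higman~\cite{Higman}.
Part (2) follows from Nash-Williams' theory~\cite{NW65,NW68}: such an \(X\) is better-quasi-ordered, so its downward closed subsets are well-quasi-ordered by inclusion.
See also the survey~\cite{Pequignot}.

\subsection{Word problems and syntactic monoids}

Generators of a group \(G\) are specified by a surjective monoid homomorphism \(\rho\colon \Sigma^* \to G\) with \(\Sigma\) finite.
We call \(\rho(w)\) the \emph{value} of \(w\), and we put \(\WP(G) = \rho^{-1}(1_G)\).
The commutator subgroup of a group \(H\) is denoted by \([H,H]\).

Let \(L \subseteq \Gamma^*\).
The \emph{syntactic monoid} \(\Syn(L)\) is the quotient of \(\Gamma^*\) in which \(u\) and \(v\) are identified whenever \(xuy \in L \Leftrightarrow xvy \in L\) for all \(x,y \in \Gamma^*\).
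A \emph{subgroup} of a monoid is a subsemigroup that is a group; its identity may be any idempotent.
For a subgroup \(K \leq G\) with normal core \(K_0\), the language \(\rho^{-1}(K)\) has syntactic monoid \(G/K_0\).

\subsection{Vector addition systems with states}\label{sec-vass}

A \emph{VASS} with \(d\) counters over a finite alphabet \(\Omega\) has a finite set \(Q\) of states, a finite set
\[
T \subseteq Q \times (\Omega \cup \{\varepsilon\}) \times \Z^d \times Q
\]
of transitions, and two distinguished members \(\cinit, \cfin\) of the set \(C = Q \times \N^d\) of \emph{configurations}.
For \(c = (q,v)\) we write \(c+z = (q,v+z)\).
A transition \((p,a,\delta,q)\) has \emph{label} \(a\) and \emph{effect} \(\delta\).
It leads from \((p,v)\) to \((q,v+\delta)\), provided that \(v+\delta \geq 0\).

The label of \(\pi \in T^*\) is the concatenation of the labels of its transitions, and its effect \(\Delta(\pi)\) is the sum of their effects.
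If the transitions of \(\pi\) lead successively from \(c\) to \(c'\), we write \(c \run{\pi} c'\), call this a \emph{run}, and say that \(\pi\) is \emph{enabled} at \(c\).
The run is a \emph{cycle} if \(c = c'\), and it is \emph{accepting} if \(c = \cinit\) and \(c' = \cfin\).
The language of the VASS is the set of labels of accepting runs.
Runs are \emph{monotone}: \(c \run{\pi} c'\) implies \(c+z \run{\pi} c'+z\) for all \(z \in \N^d\).

As in~\cite{KM}, we also use \emph{\(\omega\)-configurations}, whose counters may take a value \(\omega\) that exceeds every integer and satisfies \(\omega + n = \omega\) for \(n \in \Z\).
Runs between them are defined in the same way, and the set of counters equal to \(\omega\) is constant along a run.
A sequence enabled at \(e\) is enabled at every \(e' \geq e\).
A sequence enabled at the supremum of \(e_1 \leq e_2 \leq \dotsb\) is enabled at \(e_n\) for all large \(n\).

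\begin{prop}[see \cite{Greibach,Jantzen}]\label{prop-closure}
The Petri net languages include the regular languages and are closed under intersection and inverse homomorphisms. \qed
\end{prop}

\subsection{Virtually abelian groups}\label{sec-abelian}

A subset of \(\Z^r\) is \emph{linear} if it has the form \(v_0 + \N v_1 + \dots + \N v_k\), and \emph{semilinear} if it is a finite union of linear sets.
Cosets of subgroups are linear, and complements of semilinear sets are semilinear~\cite{ES}.

\begin{lem}\label{lem-construction}
Let \(Z \cong \Z^r\) have finite index in \(G\), and let \(R\) be a right transversal of \(Z\) containing \(1_G\).
Let \(X \subseteq G\) be such that \(X_p = \{v \in Z \mid vp \in X\}\) is semilinear for every \(p \in R\).
Then a VASS with \(r+1\) counters accepts \(\rho^{-1}(X)\).
\end{lem}

\begin{proof}
For \(v \in \Z^r\), let \(\iota(v) \in \Z^{r+1}\) be \(v\) followed by minus the sum of its coordinates.
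Let \(\mathbf{1} = (1,\dots,1) \in \Z^{r+1}\).
Take the elements of \(R\) as states, with a transition \((p,a,\iota(v),p')\) whenever \(a \in \Sigma\), \(v \in Z\), and \(p\rho(a) = vp'\).

All further transitions are silent.
A new initial state has a loop of effect \(\mathbf{1}\) and a transition of effect \(0\) to \(1_G\).
A new final state has a loop of effect \(-\mathbf{1}\).
For each linear set \(v_0 + \N v_1 + \dots + \N v_k\) in a decomposition of \(X_p\), add a state which is entered from \(p\) with effect \(-\iota(v_0)\), has loops of effects \(-\iota(v_1), \dots, -\iota(v_k)\), and leads to the final state with effect \(0\).
The initial and final counter values are zero.

A path from the initial to the final state that reads a word of value \(vp\) has effect \(j\mathbf{1} + \iota(v-v')\), with \(j \in \Z\) and \(v' \in X_p\).
Summing the coordinates shows that this vanishes only if \(j = 0\) and \(v = v'\).
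Conversely, if \(v \in X_p\), there is such a path of effect zero.
It becomes an accepting run when the first and last loops are each repeated sufficiently often, the same number of times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}, assuming Theorem~\ref{thm-main}]
Suppose that \(G/K_0\) is virtually abelian, and apply Lemma~\ref{lem-construction} in this group.
For \(X = K/K_0\), every \(X_p\) is empty or a coset, so the lemma applies to \(X\) and to its complement.
This gives (2) and (3), and each of them implies (4).
Finally, (4) implies (1) because \(\Syn(\rho^{-1}(K)) \cong G/K_0\).
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

Until the last proof of this section, we work with a surjective homomorphism \(\rho\colon \Sigma^* \to G\) onto a group, and with a VASS over an alphabet \(\Omega \supseteq \Sigma\).
The letters outside \(\Sigma\) will encode the context in which a word is read.

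The \emph{content} of a word over \(\Omega\) is its projection to \(\Sigma^*\), and its \emph{frame} is its projection to \((\Omega \setminus \Sigma)^*\).
For \(\pi \in T^*\), these terms refer to the label of \(\pi\).
The \emph{value} \([\pi] \in G\) is the value of the content.
We call \(\pi\) \emph{neutral} if \([\pi] = 1_G\), and \emph{frameless} if its frame is empty.
For a frame \(f\) and \(g \in G\), let \(W(f,g) \subseteq \rho^{-1}(g)\) be the set of contents of the accepting runs with frame \(f\) and value \(g\).

\begin{defi}
A word or a sequence of transitions \emph{visits} \(F \subseteq G\) if every element of \(F\) is the value of one of its prefixes.
A set \(W \subseteq \Sigma^*\) is \emph{rich} if for every finite \(F \subseteq G\) there is a finite \(B \subseteq G\) with the following property.
For every \(k \geq 1\), the set \(W\) contains a word \(u_1 \dotsm u_k v\), all of whose prefixes have values in \(B\), such that each \(u_i\) lies in \(\WP(G)\) and visits \(F\).
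\end{defi}

\begin{lem}\label{lem-rich}
Every fibre \(\rho^{-1}(g)\) is rich.
If a finite union of sets is rich, then so is one of the sets.
\end{lem}

\begin{proof}
For the first claim, use the words \(u^k v\), where \(u \in \WP(G)\) visits \(F\) and \(\rho(v) = g\).
For the second, suppose that no \(W_i\) is rich, and let the finite set \(F_i\) witness this.
Apply the richness of \(\bigcup_i W_i\) to \(\bigcup_i F_i\).
Some \(W_i\) contains the resulting words for infinitely many \(k\).
A word that serves for \(k\) also serves for all smaller \(k\), so this contradicts the choice of \(F_i\).
\end{proof}

Most of the work goes into the next statement.
Its point is that \(N\) depends on neither \(f\) nor \(g\).

\begin{prop}\label{prop-uniform}
There is a finite index subgroup \(N \leq G\) such that, whenever \(W(f,g)\) is rich, \(W(f,hg)\) is rich for every \(h \in [N,N]\).
\end{prop}

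\begin{defi}
A \emph{site} is an element of the ordered set \(C^* \times C \times C^*\).
If an accepting run \(t_1 \dotsm t_m\) passes through the configurations \(c_0, \dots, c_m\), then its \emph{site at position \(j\)} is
\begin{equation}\label{eq-site}
(c_0 \dotsm c_{j-1},\; c_j,\; c_{j+1} \dotsm c_m).
\end{equation}
Let \(\Sites(f,g)\) be the set of sites of accepting runs with frame \(f\) and value \(g\), taken at positions \(j\) for which \(t_1 \dotsm t_j\) is neutral.
\end{defi}

\begin{defi}
A \emph{pump} at an arbitrary site, written as in \eqref{eq-site}, is a tuple \(P = (\sigma_0, \dots, \sigma_m)\) of frameless sequences such that \(\sigma_i\) is neutral for \(i \neq j\), and
\[
c_i + z_i \run{\sigma_i} c_i + z_{i+1} \qquad (0 \leq i \leq m)
\]
for vectors \(z_0, \dots, z_{m+1} \in \N^d\) with \(z_0 = z_{m+1} = 0\).
We call \(\sigma_j\) the \emph{core} of \(P\), \(z_j\) its \emph{entry}, and \(z_{j+1}\) its \emph{exit}.
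\end{defi}

\begin{lem}\label{lem-pumps}
Let \(P\) be a pump at the site \(s\) in \eqref{eq-site}, with core \(\sigma\), entry \(z\), and exit \(z'\).
\begin{enumerate}
\item Every site \(s' \geq s\) carries a pump with the same core, entry, and exit.
\item The pumps at \(s\) form a monoid under componentwise concatenation. Entries and exits are additive.
\item Replacing \(\sigma\) by a frameless \(\tau\) with \(c_j + z \run{\tau} c_j + z'\) gives a pump at \(s\).
\item Suppose that \(s\) is the site of an accepting run \(\pi = t_1 \dotsm t_m\) at position \(j\), and that \(t_1 \dotsm t_j\) is neutral.
Then \(\pi\langle P\rangle = \sigma_0 t_1 \sigma_1 \dotsm t_m \sigma_m\) is an accepting run with the same frame as \(\pi\) and with value \([\sigma][\pi]\).
Its part before the core is neutral and ends at \(c_j + z\).
\end{enumerate}
\end{lem}

\begin{proof}
For (1), move the components of \(P\) along an embedding of \(s\) into \(s'\), put \(\varepsilon\) in the other positions, and use monotonicity.
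For (2), let a second pump have components \(\tau_i\) and vectors \(y_i\).
Then
\[
c_i + z_i + y_i \run{\sigma_i} c_i + z_{i+1} + y_i \run{\tau_i} c_i + z_{i+1} + y_{i+1}.
\]
Part (3) is immediate from the definition.
In (4), the transition \(t_i\) leads from \(c_{i-1} + z_i\) to \(c_i + z_i\), so the pieces fit together into an accepting run.
The remaining claims hold because all inserted pieces are frameless, and all except the core are neutral.
\end{proof}

In view of (1), we regard a pump at \(s\) as a pump at every larger site.

\begin{lem}\label{lem-exists}
Let \(W(f,g)\) be rich and let \(F \subseteq G\) be finite.
Then some site in \(\Sites(f,g)\) carries a pump whose core is neutral and visits \(F\).
\end{lem}

\begin{proof}
Richness gives a finite set \(B\) and accepting runs \(\pi_1, \pi_2, \dotsc\) with frame \(f\) and value \(g\), whose prefixes have values in \(B\), such that \(\pi_k\) begins with \(k\) consecutive neutral blocks that each visit \(F\).
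Encode a run \(t_1 \dotsm t_m\) with configurations \(c_0, \dots, c_m\) by the sequence of triples
\[
(c_{i-1},\, t_i,\, [t_1 \dotsm t_{i-1}]) \in C \times T \times B \qquad (1 \leq i \leq m).
\]
By Proposition~\ref{prop-wqo}(1), the code of one of our runs, say \(\pi = t_1 \dotsm t_m\), embeds in the code of \(\pi_k\) for infinitely many \(k\).
Fix such a \(k > m\).
The embedding gives a factorization
\[
\pi_k = \sigma_0 t_1 \sigma_1 \dotsm t_m \sigma_m
\]
in which \(t_i\) leads from \(c_{i-1} + z_i\) to \(c_i + z_i\) for some \(z_i \in \N^d\).
Both runs are accepting, so \(c_i + z_i \run{\sigma_i} c_i + z_{i+1}\) for all \(i\), where \(z_0 = z_{m+1} = 0\).
They have the same frame, so every \(\sigma_i\) is frameless.
Their prefix values agree at the start, at the end, and immediately before and after each \(t_i\).
Hence every \(\sigma_i\) is neutral.

Since \(k > m\), one of the \(k\) initial blocks of \(\pi_k\) lies inside some \(\sigma_j\).
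Cut \(\pi_k\) where this block begins.
The part before the cut is neutral, so the cut defines a site \(s \in \Sites(f,g)\).
Let \(c\) be the configuration at the cut, and let \(\sigma_j = \sigma'\sigma''\) be the corresponding factorization.
From \(c_j + z_j \run{\sigma'} c \run{\sigma''} c_j + z_{j+1}\) and monotonicity we obtain
\[
c + z_j \run{\sigma''} c_j + z_j + z_{j+1} \run{\sigma'} c + z_{j+1}.
\]
Therefore \((\sigma_0, \dots, \sigma_{j-1}, \sigma''\sigma', \sigma_{j+1}, \dots, \sigma_m)\) is a pump at the site
\[
(c_0 \dotsm c_{j-1},\; c,\; c_{j+1} \dotsm c_m).
\]
This site is at most \(s\), as witnessed by the sources of \(t_1, \dots, t_j\) and the targets of \(t_{j+1}, \dots, t_m\) in \(\pi_k\).
The core \(\sigma''\sigma'\) is a cyclic shift of \(\sigma_j\), so it is neutral.
It begins with the chosen block, so it visits \(F\).
\end{proof}

For the next four lemmas, fix \(f\) and \(g\) with \(W(f,g)\) rich.
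Apply Lemma~\ref{lem-exists} to an increasing sequence of finite sets that exhausts \(G\), and pass to a subsequence by Proposition~\ref{prop-wqo}(1).
We obtain sites \(s_1 \leq s_2 \leq \dotsb\) in \(\Sites(f,g)\), and pumps \(P_n\) at \(s_n\) with neutral cores \(\lambda_n\), such that
\begin{equation}\label{eq-cover}
\text{every element of \(G\) is the value of a prefix of some \(\lambda_n\).}
\end{equation}
From now on \(c_n\) denotes the middle configuration of \(s_n\), and \(z_n, z_n'\) denote the entry and exit of the product \(P_1 \dotsm P_n\) at \(s_n\).
Put
\[
\hat{c}_n = c_n + n(z_n + z_n'), \qquad c_\infty = \sup_n \hat{c}_n.
\]
The supremum is defined because the sequence \((\hat{c}_n)\) is non-decreasing.
Let \(M \subseteq \Z^d\) be the monoid generated by the effects \(\Delta(\lambda_n)\).

Every counter on which the entry or exit of some \(P_n\) is positive has value \(\omega\) in \(c_\infty\).
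Thus the vectors of \(M\) vanish on the finite counters of \(c_\infty\), and every \(\lambda_n\) is a cycle at \(c_\infty\).
The following argument, which raises the counters before a path and lowers them afterwards, is a standard device in the theory of Petri net reachability (see~\cite{Lambert}).

\begin{lem}\label{lem-supply}
Let \(\tau\) be a frameless cycle at \(c_\infty\) with \(\Delta(\tau) \in M\).
Then some \(s_n\) carries a pump whose core has value \([\tau]\).
\end{lem}

\begin{proof}
Since \(\Delta(\tau) \in M\), some product \(P\) of the pumps \(P_i\) has an entry \(y\) and an exit \(y'\) with \(\Delta(\tau) = y' - y\).
Take \(n\) so large that \(P\) is a pump at \(s_n\) and \(\tau\) is enabled at \(\hat{c}_n\).
Let \(\lambda = (\lambda_1 \dotsm \lambda_n)^n\).
This sequence is neutral and leads from \(c_n + nz_n\) to \(c_n + nz_n'\).
By monotonicity,
\[
c_n + y + 2nz_n \run{\lambda} \hat{c}_n + y \run{\tau} \hat{c}_n + y' \run{\lambda} c_n + y' + 2nz_n'.
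\]
By Lemma~\ref{lem-pumps}(3), we may replace the core of \(P(P_1 \dotsm P_n)^{2n}\) by \(\lambda\tau\lambda\).
\end{proof}

All \(\omega\)-configurations considered below have the value \(\omega\) at least wherever \(c_\infty\) does.
Adding a vector of \(M\) therefore leaves them unchanged.

\begin{defi}
A frameless run \(e \run{\gamma} e'\) is \emph{reversible} if there is a frameless run \(e' \run{\bar\gamma} e\) such that \(\gamma\bar\gamma\) is neutral and \(\Delta(\gamma\bar\gamma) \in M\).
We call \(\bar\gamma\) a \emph{return} of \(\gamma\).
\end{defi}

Returns and concatenations of reversible runs are reversible.
A reversible run stays reversible, with the same return, when it is started from a larger \(\omega\)-configuration.
Every prefix of a \(\lambda_n\) is reversible from \(c_\infty\), the rest of \(\lambda_n\) being a return.

Among the neutral reversible runs that lead from \(c_\infty\) to some \(e \geq c_\infty\), choose one, \(\theta\), that strictly increases as many finite counters as possible.
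(The empty run is a candidate.)
Let \(b\) be obtained from \(c_\infty\) by setting these counters to \(\omega\).
If \(b_k\) is the result of running \(\theta^k\) from \(c_\infty\), then \(b = \sup_k b_k\).

\begin{lem}\label{lem-cycle}
Let \(\tau\) be a frameless cycle at \(b\) with \(\Delta(\tau) \in M\).
Then some \(s_n\) carries a pump whose core has value \([\tau]\).
\end{lem}

\begin{proof}
For large \(k\), the sequence \(\tau\) is enabled at \(b_k\), and it is a cycle there because \(\Delta(\tau) \in M\).
So \(\theta^k \tau \bar\theta^k\) is a frameless cycle at \(c_\infty\).
Its value is \([\tau]\), and its effect is \(k\Delta(\theta\bar\theta) + \Delta(\tau) \in M\).
Now apply Lemma~\ref{lem-supply}.
\end{proof}

\begin{lem}\label{lem-finite}
The set \(E\) of endpoints of reversible runs starting at \(b\) is finite.
\end{lem}

\begin{proof}
We first show that a neutral reversible run \(b \run{\gamma} b'\) with \(b' \geq b\) satisfies \(b' = b\).
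For large \(k\), the sequence \(\gamma\bar\gamma\) is a cycle at \(b_k\), so \(\theta^k\gamma\) is neutral and reversible from \(c_\infty\).
Also for large \(k\), the run \(\theta^k\gamma\) strictly increases all the finite counters that \(\theta\) increases.
The other finite counters of \(c_\infty\) are those of \(b\), and on them it has the same non-negative effect as \(\gamma\).
By the choice of \(\theta\), this effect is zero.

Next, let \(\gamma\) and \(\gamma'\) be reversible runs from \(b\) to \(e\) and \(e'\), with \(e < e'\).
Then \(e' = e + v\) for a non-zero \(v \in \N^d\) supported on the finite counters of \(b\), and
\begin{equation}\label{eq-increase}
b \run{\gamma'\bar\gamma} b + v
\end{equation}
is a reversible run of value \([\gamma'][\gamma]^{-1}\).
By the first paragraph, \(\gamma\) and \(\gamma'\) cannot both be neutral.
So the set \(E_1\) of endpoints of neutral reversible runs from \(b\) is an antichain.
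It is finite by Proposition~\ref{prop-wqo}(1), applied to the states and the finite counters.

Suppose that \(E\) is infinite.
Then it contains a pair \(e < e'\), so there is a run \(\mu = \gamma'\bar\gamma\) as in \eqref{eq-increase}.
By \eqref{eq-cover}, for each \(k\) there is a reversible run \(b \run{\nu_k} e_k\) of value \([\mu]^{-k}\).
The run \(\mu^k\nu_k\) is neutral and reversible, and it leads from \(b\) to \(e_k + kv\).
Hence some finite counter is unbounded on \(E_1\), a contradiction.
\end{proof}

\begin{lem}\label{lem-local}
The values of the reversible cycles at \(b\) form a finite index subgroup \(H\) of \(G\).
For every finite \(F \subseteq G\) and every \(h \in [H,H]\), some site in \(\Sites(f,g)\) carries both a pump with a neutral core that visits \(F\) and a pump whose core has value \(h\).
\end{lem}

\begin{proof}
Concatenations and returns show that \(H\) is a subgroup.
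By \eqref{eq-cover}, every element of \(G\) is the value of a reversible run from \(b\).
If two such runs \(\gamma, \gamma'\) have the same endpoint, then \(\gamma'\bar\gamma\) is a reversible cycle, and so \([\gamma'] \in H[\gamma]\).
Thus \(H\) has index at most \(\lvert E \rvert\).

For reversible cycles \(\gamma_1, \gamma_2\) at \(b\), the cycle \(\gamma_1\gamma_2\bar\gamma_1\bar\gamma_2\) has its effect in \(M\), and its value is the commutator of \([\gamma_1]\) and \([\gamma_2]\).
A suitable product of such cycles has value \(h\).
By Lemma~\ref{lem-cycle}, \(s_n\) carries a pump whose core has value \(h\) for all large \(n\).
For large \(n\), the neutral core \(\lambda_1 \dotsm \lambda_n\) of \(P_1 \dotsm P_n\) also visits \(F\), by \eqref{eq-cover}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-uniform}]
Call a pair \((f,g)\) rich if \(W(f,g)\) is rich.
Apply Proposition~\ref{prop-wqo}(2) to the downward closures of the sets \(\Sites(f,g)\), for all rich pairs.
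We obtain finitely many rich pairs \((f_i,g_i)\) with the following property: for every rich pair \((f,g)\) there is an \(i\) such that each site in \(\Sites(f_i,g_i)\) lies below a site in \(\Sites(f,g)\).
Let \(H_i\) be the subgroup given by Lemma~\ref{lem-local} for \((f_i,g_i)\), and put \(N = \bigcap_i H_i\).
(If there is no rich pair, put \(N = G\).)

Let \((f,g)\) be rich, let \(h \in [N,N]\), and let \(F \subseteq G\) be finite.
By Lemmas~\ref{lem-local} and~\ref{lem-pumps}(1), some site in \(\Sites(f,g)\) carries a pump \(P\) with a neutral core \(\lambda\) that visits \(F\), and a pump \(P'\) whose core has value \(h\).
Let \(\pi\) be an accepting run witnessing that this site belongs to \(\Sites(f,g)\).

For every \(k \geq 1\), the run \(\pi\langle P^k P'\rangle\) is accepting, with frame \(f\) and value \(hg\).
It begins with a neutral part followed by \(\lambda^k\), hence with \(k\) neutral blocks that visit \(F\).
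All components of \(P\) are neutral, so the set of values of its prefixes does not depend on \(k\).
Therefore \(W(f,hg)\) is rich.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let \(L \subseteq \Gamma^*\) be a Boolean combination of Petri net languages \(L_1, \dots, L_k\), and let \(\eta\colon \Gamma^* \to \Syn(L)\) be the quotient map.
Let \(G\) be a finitely generated subgroup of \(\Syn(L)\), with generators \(\rho\colon \Sigma^* \to G\).
Let \(\Omega\) be the disjoint union of \(\Gamma\), \(\Sigma\), and \(\{\#, \$\}\).
Choose a homomorphism \(\psi\colon \Omega^* \to \Gamma^*\) that fixes \(\Gamma\), erases \(\$\), and satisfies
\[
\eta(\psi(\#)) = 1_G, \qquad \eta(\psi(a)) = \rho(a) \quad (a \in \Sigma).
\]
For \(x,y \in \Gamma^*\) and \(w \in \Sigma^*\) we then have
\begin{equation}\label{eq-context}
\psi(x\#w\$y) \in L \iff \eta(x)\rho(w)\eta(y) \in \eta(L).
\end{equation}
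By Proposition~\ref{prop-closure}, for each \(I \subseteq \{1, \dots, k\}\) some VASS accepts
\[
\Gamma^*\#\Sigma^*\$\Gamma^* \cap \bigcap_{i \in I} \psi^{-1}(L_i).
\]
Write \(W_I(f,g)\) for the sets \(W(f,g)\) of this VASS.
Let \(N\) be the intersection of the subgroups that Proposition~\ref{prop-uniform} provides for these \(2^k\) systems.
It has finite index in \(G\), and we claim that it is abelian.

Fix \(x,y \in \Gamma^*\) and put \(f = x\#\$y\).
Define the \emph{type} of \(w \in \Sigma^*\) to be \(\{i \mid \psi(x\#w\$y) \in L_i\}\).
Thus \(W_I(f,g)\) consists of the words of value \(g\) whose type contains \(I\).
Choose \(I\) maximal such that \(W_I(f,g)\) is rich for some \(g \in [N,N]\).
This is possible because \(W_\emptyset(f,1_G) = \WP(G)\) is rich.

By Proposition~\ref{prop-uniform}, \(W_I(f,g)\) is rich for \emph{every} \(g \in [N,N]\).
By maximality, none of its subsets \(W_{I \cup \{i\}}(f,g)\) with \(i \notin I\) is rich.
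Rich sets are non-empty, so Lemma~\ref{lem-rich} shows that these subsets do not cover \(W_I(f,g)\).
Hence every \(g \in [N,N]\) is the value of a word of type exactly \(I\).

The type of \(w\) determines the left-hand side of \eqref{eq-context}.
Consequently, whether \(\eta(x)g\eta(y)\) lies in \(\eta(L)\) does not depend on \(g \in [N,N]\).
Since \(x\) and \(y\) were arbitrary, the definition of the syntactic monoid forces all elements of \([N,N]\) to coincide.
\end{proof}

\section{The number of counters}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
Lemma~\ref{lem-construction} shows that \(r+1\) counters suffice.
Conversely, let a VASS with \(d\) counters accept \(\WP(G)\).
We use the constructions of Section~\ref{sec-proof} with \(\Omega = \Sigma\), \(f = \varepsilon\), and \(g = 1_G\).
All accepting runs are neutral.
By Lemmas~\ref{lem-cycle} and~\ref{lem-pumps}(4), so is every cycle at \(b\) whose effect lies in \(M\).

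If two reversible cycles \(\gamma_1, \gamma_2\) at \(b\) have the same effect, then \(\Delta(\gamma_1\bar\gamma_2) \in M\), and hence \([\gamma_1] = [\gamma_2]\).
So \(\Delta(\gamma) \mapsto [\gamma]\) is a homomorphism from the monoid \(\Lambda_0\) of effects of reversible cycles at \(b\) onto \(H\).
In particular \(H\) is abelian, and the map extends to a homomorphism \(\varphi\colon \Lambda \to H\), where \(\Lambda \leq \Z^d\) is the group generated by \(\Lambda_0\).
Since \(H\) has finite index in \(G\), its torsion-free rank is \(r\).
Thus \(r \leq d\).

Suppose that \(r = d\).
Then \(\Lambda\) has some finite index \(m\) in \(\Z^d\), and \(\varphi\) is injective.
The sequences \(\theta\) and \(\lambda_n\) are neutral reversible cycles at \(b\), so their effects are zero.
It follows that \(b = c_\infty\), that \(z_n = z_n'\), and that \(M = \{0\}\).
The last equality gives \(\Lambda_0 = \Lambda\).
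The effect of a cycle at \(b\) vanishes on the finite counters of \(b\), whereas \(\Lambda\) has rank \(d\).
Hence every counter of \(c_\infty\) equals \(\omega\); that is, every counter of \(\hat{c}_n\) tends to infinity.

Choose reversible cycles \(\gamma_1, \dots, \gamma_d\) at \(b\) whose effects are \(m\) times the unit vectors.
They are all enabled at \(\hat{c}_n\) once \(n\) is large.
By the pigeonhole principle there are such large indices \(n < n'\) for which \(\hat{c}_{n'} = \hat{c}_n + mv\) with \(0 \neq v \in \N^d\).
A product \(\gamma\) of the \(\gamma_i\) then leads from \(\hat{c}_n\) to \(\hat{c}_{n'}\), and \([\gamma] = \varphi(mv) \neq 1_G\).

For every \(l\), the pump \((P_1 \dotsm P_l)^{2l}\) at \(s_l\) has entry \(2lz_l\), and \(c_l + 2lz_l = \hat{c}_l\).
By Lemma~\ref{lem-pumps}(4), there are therefore neutral runs from \(\cinit\) to \(\hat{c}_l\) and from \(\hat{c}_l\) to \(\cfin\).
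Follow the first of these for \(l = n\), then \(\gamma\), and then the second for \(l = n'\).
The result is an accepting run of value \([\gamma] \neq 1_G\), a contradiction.
Hence \(d \geq r+1\).
\end{proof}

\end{document}
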